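# Duflo's theorem and the prime spectrum of Lusztig's quantum group over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over any commutative ring and for any invertible parameter $q$, every prime ideal of Lusztig's divided power quantum group is the annihilator of a simple highest weight module over a suitable field. At a root of unity of any order, over any field, we determine the algebra modulo a nilpotent ideal and classify its prime ideals and their inclusions. Chin and Krop treated roots of odd order in characteristic zero. Their product formula for the spectrum usually fails at even order, and we determine exactly when it holds.

## 1. Results

Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ ($i\in I$), fundamental weights $\omega_i$, root lattice $Q$ and weight lattice $P$. Short roots have square length 2. Put $d_i=(\alpha_i,\alpha_i)/2$, $\rho=\sum\omega_i$ and $\nu_i=\langle\nu,\alpha_i^\vee\rangle$.

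For a commutative ring $R$ and $q\in R^\times$, let $U_R=U_R^-\otimes U_R^0\otimes U_R^+$ be the specialization of Lusztig's integral form. It is generated by the $E_i^{(n)},F_i^{(n)},K_i^{\pm1}$, and we impose no further relation on the $K_i$. Put $q_i=q^{d_i}$.

A ring homomorphism $\lambda:U_R^0\to k'$ to a field determines a simple highest weight $U_{k'}$-module $L(\lambda)$. Its annihilator in $U_R$ is prime, since $U_R$ spans $U_{k'}$ over $k'$.

### Previous results

Duflo [Du] proved that every primitive ideal of $U(\mathfrak g)$ is the annihilator of a simple highest weight module. Joseph and Letzter proved the quantum analogue for generic $q$ in characteristic zero; see [Jo]. Voigt and Yuncken [VY] develop the Joseph–Letzter theory of category $\mathcal O$ over $\mathbb C$ for positive real $q\ne1$.

Chin and Krop [CK] take a field of characteristic zero and $q$ of odd order $\ell$, prime to 3 in type $G_2$, and impose $K_i^\ell=1$. They show that the prime spectrum is $\operatorname{Spec}u_q\times\operatorname{Spec}U(\mathfrak g)$, where $u_q$ is the small quantum group. Over an algebraically closed field they also prove a tensor product theorem for all simple modules, and Duflo's theorem for primitive ideals.

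Outside that range, Lusztig's tensor product theorem [L1] is known for finite-dimensional modules at all roots of unity in characteristic zero [N], and for integral highest weight modules at odd order in characteristic $p$ [A]. The Frobenius map at general orders is studied in [L3, Le, N]. I know of no description of the prime or primitive ideals in these cases.

### New results

**Theorem A.** *Let $R$ be any commutative ring and $q\in R^\times$.*

1. *Every prime ideal of $U_R$ is $\operatorname{Ann}L(\lambda)$ for some homomorphism $\lambda$ from $U_R^0$ to a field.*
2. *If $R=k$ is an algebraically closed field, every primitive ideal of $U_k$ is $\operatorname{Ann}L(\lambda)$ for some $k$-algebra homomorphism $\lambda:U_k^0\to k$.*

This includes Lusztig's integral form itself and Kostant's $\mathbb Z$-form.

Let $\pi:U_R\to U_R^0$ be the Harish-Chandra projection. An ideal $J$ kills $L(\lambda)$ if and only if $\lambda\pi(J)=0$. So Theorem A gives a Nullstellensatz for prime radicals of two-sided ideals:
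$$J'\subset\sqrt J\iff \pi(J')\subset\sqrt{\pi(J)}.$$

Now let $k$ be any field, $q\in k$ any root of unity, and $U=U_k$. We use the following notation.

* $\ell_i$ is the order of $q_i^2$, and $P_1=\{\lambda\in P:0\le\lambda_i<\ell_i\}$.
* $\mathfrak g^*$ is Lusztig's dual Lie algebra. It has simple roots $\ell_i\alpha_i$, weight lattice $P^*=\bigoplus\mathbb Z\ell_i\omega_i$, and the same Weyl group as $\mathfrak g$.
* $D$ is the Kostant form of $\mathfrak g^*$ tensored with $k$; in characteristic zero it is the enveloping algebra. Write $D=\bigotimes_cD_c$ according to the simple factors of $\mathfrak g^*$.
* $\Gamma=Q/2Q$ has generators $\kappa_i$, and $\kappa_i$ acts on the degree $\beta$ part of $D$ by the sign $q^{(\alpha_i,\beta)}$.
* $H=D\rtimes\Gamma$ is the skew group algebra.

**Theorem B.** *There is a Frobenius surjection $\operatorname{Fr}:U\to H$ such that the homomorphism*
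$$\Phi:U\longrightarrow\prod_{\lambda\in P_1}\operatorname{End}L(\lambda)\otimes H$$
*induced by $(\mathrm{id}\otimes\operatorname{Fr})\Delta$ is surjective and has nilpotent kernel. Consequently there are homeomorphisms*
$$\operatorname{Spec}U\cong P_1\times\operatorname{Spec}H,\qquad \operatorname{Prim}U\cong P_1\times\operatorname{Prim}H.$$
*The simple $U$-modules are, without repetition, the $L(\lambda)\otimes V^{\operatorname{Fr}}$ with $\lambda\in P_1$ and $V$ a simple $H$-module.*

For $\mathfrak p\in\operatorname{Spec}D$, let $\Gamma_{\mathfrak p}$ consist of those $\gamma\in\Gamma$ that act trivially on every $D_c$ whose image in $D/\mathfrak p$ is infinite-dimensional.

**Theorem C.**

1. *The primes of $H$ correspond bijectively to the pairs $(\mathfrak p,\chi)$ with $\mathfrak p\in\operatorname{Spec}D$ and $\chi\in\operatorname{Hom}(\Gamma_{\mathfrak p},k^\times)$. One has $(\mathfrak p,\chi)\subset(\mathfrak p',\chi')$ if and only if $\mathfrak p\subset\mathfrak p'$ and $\chi'$ restricts to $\chi$.*
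2. *In characteristic $p>0$, every prime of $D$, $H$ or $U$ is maximal, and $\operatorname{Spec}D$ is homeomorphic to $\mathbb Z_p^I$.*

**Corollary D.** *Let $k$ be algebraically closed. Then $\operatorname{Spec}U$ is homeomorphic to a finite disjoint union of copies of $\operatorname{Spec}D$ if and only if $\Gamma$ acts trivially on $D$. For simple $\mathfrak g$ this happens exactly when*

* *$q$ has odd order, or*
* *$\mathfrak g$ has type $A_1$, or*
* *$\mathfrak g$ has type $B_n$ ($n\ge2$) and the order of $q$ is $2\bmod4$.*

Under the hypotheses of [CK] we have $H=U(\mathfrak g)\otimes k\Gamma$, and the relations $K_i^\ell=1$ select the trivial character of $\Gamma$. So the three theorems of [CK] are special cases.

Sections 3–5 treat roots of unity. Section 6 treats the remaining values of $q$. There the strategy is that of Joseph and Letzter, and the contribution is a proof valid for every such $q$ in every characteristic.

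## 2. Preliminaries

We use the following standard facts [L2, L3]. The algebra $U^0$ has the basis
$$\prod_iK_i^{\delta_i}{K_i\brack t_i},\qquad \delta_i\in\{0,1\},\ t_i\ge0.$$
Up to a power of $q$ in each summand,
$$\Delta E_i^{(n)}=\sum_{a+b=n}E_i^{(a)}K_i^b\otimes E_i^{(b)},\qquad \Delta F_i^{(n)}=\sum_{a+b=n}F_i^{(a)}\otimes K_i^{-a}F_i^{(b)}.\tag{1}$$

For $\nu\in P$ and signs $\sigma=(\sigma_i)$, the weight $(\nu,\sigma)$ is the character of $U^0$ given by $K_i\mapsto\sigma_iq_i^{\nu_i}$ and ${K_i\brack t}\mapsto\sigma_i^t{\nu_i\brack t}_{q_i}$. We write $\nu$ for $(\nu,1)$. A module has *type 1* if it is a direct sum of weight spaces of this kind. On a vector $w$ of weight $\nu$,
$$E_i^{(a)}F_i^{(b)}w=\sum_t{\nu_i+a-b\brack t}_{q_i}F_i^{(b-t)}E_i^{(a-t)}w.\tag{2}$$

Over a field, the finite-dimensional simple type 1 modules are the $L(\mu)$ with $\mu\in P_+$. The Weyl module $W(\mu)$ has Weyl's character. It is generated by a highest weight vector killed by $F_i^{(n)}$ for $n>\mu_i$. Finite-dimensional type 1 modules satisfy $M\otimes M'\cong M'\otimes M$ [L3, 32.1.5].

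With $\operatorname{ad}(y)x=\sum y_1xS(y_2)$, we have
$$yx=\sum\operatorname{ad}(y_1)(x)\,y_2,\qquad xy=\sum y_2\operatorname{ad}(S^{-1}y_1)(x).\tag{3}$$

The *depth* of the weight $\lambda-\beta$ in a module of highest weight $\lambda$ is the height of $\beta$. For a highest weight vector $v$, we write $v^*$ for its coordinate functional.

**Lemma 1.** *Let $B$ be an algebra over a commutative ring $C$. Every prime $\mathfrak P$ of $B$ is the preimage of a prime of $B\otimes_Ck'$, for some homomorphism from $C$ to an algebraically closed field $k'$.*

*Proof.* The image of $C$ in $B/\mathfrak P$ is a domain over which $B/\mathfrak P$ is torsion-free. Let $k'$ be an algebraic closure of its fraction field. Then $B/\mathfrak P$ embeds in $(B/\mathfrak P)\otimes_Ck'$. An ideal maximal among those meeting $B/\mathfrak P$ in zero is prime. ∎

## 3. The Frobenius map

In Sections 3–5, $q$ is a root of unity. We need a form of Lusztig's Frobenius map that retains the $K_i$ and has no restriction on the order, so we construct it.

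Call $E_i^{(n)}$ and $F_i^{(n)}$ *good* if $\ell_i\mid n$, and *bad* otherwise. Put $c_i=q_i^{\ell_i^2}=\pm1$. Note that $\ell_j\alpha_j\in P^*$, because $q^{2\ell_j(\alpha_i,\alpha_j)}=1$. The quantum Lucas formula [L3, 34.1.2] gives
$${\ell_im\brack t}_{q_i}=0\quad(\ell_i\nmid t),\qquad {\ell_im\brack \ell_i}_{q_i}=c_i^{m+1}m.\tag{4}$$

First take $k=\mathbb C$. The following argument is modelled on [L1, §7].

**Lemma 2.** *For $\mu\in P_+^*$, the bad divided powers kill $L(\mu)$, and all weights of $L(\mu)$ lie in $P^*$.*

*Proof.* We show by induction on $d$ that weights of depth at most $d$ lie in $P^*$, and that bad powers vanish between weight spaces of depth at most $d$. The case $d=0$ is clear.

Let $F_i^{(b)}w$ have depth $d$, with $b>0$, and apply $E_j^{(a)}$ with $a>0$. Suppose that at least one of these two operators is bad. If $j\ne i$, they commute, and the result is zero by induction. If $j=i$, induction kills each term of (2) unless $\ell_i$ divides both $a-t$ and $b-t$. In that case $\ell_i\mid a-b$ and $\ell_i\nmid t$, so (4) kills the term.

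Thus, if $F_i^{(b)}$ is bad, then $F_i^{(b)}w$ is singular of positive depth, hence zero. The depth $d$ part is therefore spanned by images of good powers. So its weights lie in $P^*$, and the same computation shows that the bad $E_j^{(a)}$ kill it. ∎

Call a finite-dimensional $U_{\mathbb C}$-module a *Frobenius module* if the bad powers kill it and it is a direct sum of weight spaces of weights $(\nu,\sigma)$ with $\nu\in P^*$. By (1), this class is closed under tensor products.

Choose a partition $I=I_+\sqcup I_-$ in which adjacent vertices of the Dynkin diagram lie in different parts. Define
$$h_i=c_iK_i^{\ell_i}{K_i\brack\ell_i},\qquad 
(e_i,f_i)=\begin{cases}(c_iE_i^{(\ell_i)}K_i^{\ell_i},\ F_i^{(\ell_i)})&i\in I_+,\\ (E_i^{(\ell_i)},\ c_iF_i^{(\ell_i)}K_i^{\ell_i})&i\in I_-.\end{cases}$$
On a Frobenius module $V$ the following hold.

* We have $K_i^2=1$, and by (4), $h_i$ acts on weight $(\nu,\sigma)$ by $\nu_i/\ell_i$. This gives the relations of $\mathfrak g^*$ between $h_i$ and $e_j,f_j$.
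* Since bad powers vanish, $[E_i^{(\ell_i)},F_i^{(\ell_i)}]={K_i\brack\ell_i}$. Hence $[e_i,f_i]=h_i$.
* For $i\neq j$, $[e_i,f_j]=0$. Signs arise only for adjacent $i\in I_+$ and $j\in I_-$. Moving the $K$'s to the right then produces the same sign $q^{\ell_i\ell_j(\alpha_i,\alpha_j)}$ in both products.
* The Serre relations follow from $\mathfrak{sl}_2$-theory in the finite-dimensional space $\operatorname{End}V$.

So $V$ is an $H_{\mathbb C}$-module, with $\kappa_i$ acting as $K_i$. By (4), $E_i^{(\ell_in)}$ acts as $\pm e_i^n/n!$ times an element of $\Gamma$, independently of $V$. The same holds for $F_i^{(\ell_in)}$ and $f_i$. Hence $U_{\mathbb C}$ and $H_{\mathbb C}$ have the same image in $\prod_V\operatorname{End}V$.

The map from $H_{\mathbb C}$ to this product is injective. Indeed, Lemma 2 and sign twists supply every finite-dimensional simple $\mathfrak g^*$-module, with every character of $\Gamma$ on its highest weight line. If $\sum x_\gamma\gamma$ kills all of these, then each $x_\gamma$ kills all finite-dimensional simple $\mathfrak g^*$-modules, and so is zero [Di, §2.5].

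We obtain a $Q$-graded surjection $\operatorname{Fr}:U_{\mathbb C}\to H_{\mathbb C}$. Its kernel is the common annihilator of a class of modules that contains the trivial module and is closed under tensor products. So the kernel is a biideal, and $\operatorname{Fr}$ is a map of bialgebras.

For general $(k,q)$, let $\zeta\in\mathbb C$ have the same order as $q$. The formulas on generators show that $\operatorname{Fr}$ maps $U_{\mathbb Z[\zeta]}$ onto $D_{\mathbb Z[\zeta]}\rtimes\Gamma$. Base change along $\zeta\mapsto q$ gives a surjective, $Q$-graded bialgebra map
$$\operatorname{Fr}:U\to H$$
that kills the bad powers and sends $K_i$ to $\kappa_i$.

We regard $H$-modules as $U$-modules; they are closed under tensor products. For $\mu\in P_+^*$, reduce the lattice generated by the highest weight vector of the complex module $L(\mu)$. This gives an $H$-module $W^*(\mu)$. As a $U$-module it is a type 1 highest weight module, with the Weyl character for $\mathfrak g^*$. In particular its simple quotient $L(\mu)$ is an $H$-module.

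## 4. Proof of Theorem B

Put
$$\mathfrak u=\{x\in U:(\mathrm{id}\otimes\operatorname{Fr})\Delta x=x\otimes1\}.$$
This is a $Q$-graded subalgebra stable under $\operatorname{ad}U$. By (1), it contains $K_i^2$, and it contains $E_i^{(n)}$ and $F_i^{(n)}K_i^n$ for $n<\ell_i$.

**Lemma 3.** *Let $\lambda\in P_1$. Then $W(\lambda)=\mathfrak uv$, $L(\lambda)=\mathfrak uv$ and $L(\lambda)^*=v^*\mathfrak u$, where $L(\lambda)^*$ is viewed as a right module.*

*Proof.* We have $F_i^{(b)}v\in\mathfrak uv$ for all $b$, since this vector is zero for $b\ge\ell_i$. By (1) and the first identity in (3), $\mathfrak uv$ is stable under every $F_i^{(n)}$. This proves the first two claims.

The simple right module $L(\lambda)^*$ equals $v^*U^+$, and $v^*E_i^{(b)}=0$ for $b\ge\ell_i$. The second identity in (3) now gives the last claim in the same way. ∎

### Surjectivity

Let $\lambda\in P_1$ and $0\ne w\in L(\lambda)$. Let $w_\nu$ be a nonzero weight component of $w$ of maximal depth. By Lemma 3 there is $x\in\mathfrak u_{\lambda-\nu}$ with $v^*(xw_\nu)=1$. Then $xw=v$. Hence $L(\lambda)$ is simple over $\mathfrak u$.

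This also shows that the common kernel of the $\mathfrak u_\beta$ with $\beta>0$ is $kv$. So $\operatorname{End}_{\mathfrak u}L(\lambda)=k$. The element $K_i^2$ acts on this line by $q_i^{2\lambda_i}$, so the $L(\lambda)$ with $\lambda\in P_1$ are pairwise non-isomorphic over $\mathfrak u$.

By the density theorem, $\Phi(\mathfrak u)=\prod_\lambda\operatorname{End}L(\lambda)\otimes1$. Since
$$1\otimes\operatorname{Fr}(y)=\sum(Sy_1\otimes1)\Phi(y_2),$$
the map $\Phi$ is surjective.

In particular, write $\eta\in P_+$ as $\lambda+\mu$ with $\lambda\in P_1$ and $\mu\in P_+^*$. Then $L(\lambda)\otimes L(\mu)$ is simple, so
$$L(\eta)\cong L(\lambda)\otimes L(\mu).\tag{5}$$

### Nilpotence

Put $\rho'=\sum(\ell_i-1)\omega_i$ and $\mathrm{St}=W(\rho')$. For $\mu\in P_+^*$, let $v\otimes w$ be the highest weight vector of $\mathrm{St}\otimes W^*(\mu)$. By Lemma 3, $\mathfrak u(v\otimes w)=\mathrm{St}\otimes w$, and this subspace generates the tensor product. So $\mathrm{St}\otimes W^*(\mu)=U^-(v\otimes w)$.

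The weight $\rho'+\rho$ is the Weyl vector of $\mathfrak g^*$. So Weyl's formula gives
$$\operatorname{ch}\mathrm{St}\cdot\operatorname{ch}W^*(\mu)=\operatorname{ch}W(\rho'+\mu).$$
Comparing dimensions of weight spaces, we obtain:

> $(*)$ In any prescribed finite set of degrees, the map $U^-\to\mathrm{St}\otimes W^*(\mu)$, $y\mapsto y(v\otimes w)$, is injective once all $\mu_i$ are large.

Let $\mathrm{St}_-$ and $W_-^*(\mu)$ be the analogous modules generated by lowest weight vectors of weights $-\rho'$ and $-\mu$. The same proof gives $(*)$ for $U^+$ and $\mathrm{St}_-\otimes W_-^*(\mu)$. Define the finite-dimensional module
$$T=\mathrm{St}_-\otimes\Big(\bigoplus_{\lambda\in P_1}L(\lambda)\Big)\otimes\mathrm{St}.$$

**Lemma 4.** *No nonzero element of $U$ kills $T\otimes V$ for every $H$-module $V$.*

*Proof.* Consider the Hopf map $U\to k\Gamma$ that sends $K_i$ to $\kappa_i$ and kills $E_i^{(n)},F_i^{(n)}$ for $n>0$. It factors through $H$. The associated right coaction gives a $\Gamma$-grading of $U$, and $x=\sum x_\gamma$ acts on $M\otimes k\Gamma$ by $x(m\otimes1)=\sum x_\gamma m\otimes\gamma$. So it suffices to treat a $\Gamma$-homogeneous $x\neq0$.

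A nonzero $\Gamma$-homogeneous $h\in U^0$ has $h(\nu)\ne0$ for some $\nu\in P$. Indeed, $K_i^{\delta}{K_i\brack t}$ has degree $\kappa_i^{\delta+t}$, so the basis elements of a given degree are indexed by $t\in\mathbb N^I$ alone. Take $t$ minimal in the support of $h$, and evaluate at $\nu=\sum t_i\omega_i$.

Write $x=\sum y_az_bh_{ab}$, where $y_a$ and $z_b$ run through $Q$-homogeneous bases of $U^-$ and $U^+$. The $h_{ab}\in U^0$ are $\Gamma$-homogeneous, so we can choose $\nu$ with some $h_{ab}(\nu)\ne0$. Write $\nu=\lambda+\mu'-\mu$, with $\lambda\in P_1$ and with $\mu,\mu'\in P_+^*$ large. Put
$$M_-=\mathrm{St}_-\otimes W_-^*(\mu),\qquad M_+=L(\lambda)\otimes\mathrm{St}\otimes W^*(\mu').$$
Let $m_-$ be the lowest weight vector of $M_-$, and $m_+$ the highest weight vector of $M_+$.

By $(*)$, the relevant vectors $z_bm_-$ are linearly independent. So are the relevant $y_am_+$, as one sees by projecting the factor $L(\lambda)$ onto its highest weight line. By (1),
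$$x(m_-\otimes m_+)=\sum h_{ab}(\nu)\,y_a(z_bm_-\otimes m_+).$$
The component of greatest depth in $M_+$ is $\sum h_{ab}(\nu)\,z_bm_-\otimes y_am_+$, summed over the $y_a$ of greatest depth that occur. This is nonzero.

Permuting tensor factors shows that $M_-\otimes M_+$ is a summand of $T\otimes W_-^*(\mu)\otimes W^*(\mu')$. ∎

Let $s$ be the length of $T$. By (5), each $T\otimes V$ has a filtration with $s$ factors of the form $L(\lambda)\otimes V'$, where $\lambda\in P_1$ and $V'$ is an $H$-module. These factors are killed by $\ker\Phi$. So Lemma 4 gives $(\ker\Phi)^s=0$.

The other assertions of Theorem B follow by Morita equivalence. ∎

## 5. The primes of $H$

### The hyperalgebra in characteristic $p$

Let $G$ be the split simply connected group of type $\mathfrak g^*$. Then $D=\bigcup_rD^{(r)}$, where $D^{(r)}$ is the distribution algebra of the $r$-th Frobenius kernel. It is finite-dimensional and stable under $\operatorname{ad}D$. Its simple modules are the restrictions of the simple $G$-modules $L^*(\lambda)$ with $\lambda$ a $p^r$-restricted weight, and these are absolutely simple [J2, II.1.12, II.3].

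The maximal ideals $\mathfrak m_{r,\lambda}=D^{(r)}\cap\operatorname{Ann}L^*(\lambda)$ of $D^{(r)}$ are ad-stable. So $D\mathfrak m_{r,\lambda}=\mathfrak m_{r,\lambda}D$ by (3), and some product of these ideals of $D$ is zero. Therefore a prime $\mathfrak p$ of $D$ meets $D^{(r)}$ in one of the $\mathfrak m_{r,\lambda}$.

Steinberg's tensor product theorem gives $\mathfrak m_{r+1,\lambda}\cap D^{(r)}=\mathfrak m_{r,\lambda\bmod p^r}$. Hence
$$\mathfrak p=\mathfrak p_\theta:=\bigcup_r\mathfrak m_{r,\theta\bmod p^r}$$
for a unique $\theta\in\mathbb Z_p^I$. The quotient $D/\mathfrak p_\theta$ is a union of matrix algebras, so it is simple.

Conversely, let $\theta=\sum p^r\theta_r$ with restricted digits $\theta_r$. Following Haboush [H], form the tensor product of Frobenius twists
$$L^*(\theta)=\bigotimes_{r\ge0}L^*(\theta_r)^{[r]},\tag{6}$$
spanned by tensors in which almost all factors are the highest weight vector. The algebra $D^{(r)}$ acts through the first $r$ factors only, and irreducibly on their product. So $L^*(\theta)$ is a simple highest weight module with annihilator $\mathfrak p_\theta$.

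As $x$ ranges over $D^{(r)}$, the sets $\{\theta:x\notin\mathfrak p_\theta\}$ are exactly the unions of cosets of $p^r\mathbb Z_p^I$. This proves Theorem C(2) for $D$. Maximality of the primes of $H$ and $U$ will follow from C(1) and Theorem B.

### Proof of Theorem C(1)

In characteristic 2, $H=D\otimes k\Gamma$ and $k\Gamma$ is local, so the claim is clear. Assume that the characteristic is not 2.

Every ideal of $D$ is graded by the root lattice, since the adjoint action of the Cartan part separates degrees. So every ideal of $D$ is $\Gamma$-stable. It follows that each prime of $H$ meets $D$ in a prime. Every prime $\mathfrak p$ arises in this way: take an ideal of $H$ maximal among those meeting $D$ in $\mathfrak p$.

The group $\widehat\Gamma=\operatorname{Hom}(\Gamma,k^\times)$ acts on $H$ by $\sigma(x\gamma)=\sigma(\gamma)x\gamma$.

**Lemma 5.** *Let $\Sigma\le\widehat\Gamma$, let $B$ be its fixed ring, and let $\mathfrak P,\mathfrak P'$ be primes of $H$. If $\mathfrak P\cap B\subset\mathfrak P'$, then $\sigma\mathfrak P\subset\mathfrak P'$ for some $\sigma\in\Sigma$. If $\mathfrak P\cap B=\mathfrak P'\cap B$, this inclusion is an equality.*

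*Proof.* The ideal $\bigcap_{\sigma\in\Sigma}\sigma\mathfrak P$ is the sum of its intersections with the eigenspaces $B\gamma$. So it equals $(\mathfrak P\cap B)H$, which gives the first claim. In the second case symmetry gives $\tau\sigma\mathfrak P\subset\tau\mathfrak P'\subset\mathfrak P$ for some $\tau$. These are equalities because $\tau\sigma$ has finite order. ∎

**The character of a prime.** Fix $\mathfrak p$ and put $A=D/\mathfrak p$. If $D_c$ has finite-dimensional image in $A$, that image is $\operatorname{End}L^*(\mu_c)$ for a finite-dimensional simple module $L^*(\mu_c)$. Let $t_{\gamma,c}$ be the element of this image that acts on weight $\mu_c-\beta$ by the sign of $\gamma$ in degree $\beta$.

For $\gamma\in\Gamma_{\mathfrak p}$, the element $\gamma\prod_ct_{\gamma,c}$ of $A\rtimes\Gamma$ is central and has square 1. Modulo a prime $\mathfrak P$ over $\mathfrak p$, it is therefore a sign $\chi_{\mathfrak P}(\gamma)$. This defines a character of $\Gamma_{\mathfrak p}$, and
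$$\chi_{\sigma\mathfrak P}=\sigma|_{\Gamma_{\mathfrak p}}\,\chi_{\mathfrak P}.$$

By Lemma 5, the primes over $\mathfrak p$ form one $\widehat\Gamma$-orbit. So $\mathfrak P\mapsto\chi_{\mathfrak P}$ is a bijection onto the characters of $\Gamma_{\mathfrak p}$ once we prove the next lemma. The idea comes from the theory of X-inner automorphisms; compare [LP].

**Lemma 6.** *If $\sigma(\gamma)=1$ for every $\sigma$ that fixes $\mathfrak P$, then $\gamma\in\Gamma_{\mathfrak p}$.*

*Proof.* Assume $\gamma\ne1$. Put $B=D\oplus D\gamma$, and choose $\tau\in\widehat\Gamma$ with $\tau(\gamma)=-1$.

Suppose that $\mathfrak P\cap B=\mathfrak pB$. Then $\tau\mathfrak P\cap B=\mathfrak P\cap B$, so Lemma 5 gives $\tau\mathfrak P=\sigma\mathfrak P$ with $\sigma(\gamma)=1$. Thus $\sigma\tau$ fixes $\mathfrak P$ and takes the value $-1$ on $\gamma$, a contradiction.

So $\mathfrak P\cap B$ gives a nonzero ideal of $A\oplus A\gamma$ that meets both summands in zero. Such an ideal is a graph $\{a+\psi(a)\gamma:a\in J\}$. Here $J$ is a nonzero ideal of $A$, and $\psi:J\to A$ is injective, with
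$$\psi(xay)=x\psi(a)\gamma(y).$$

Suppose that $\gamma$ acts nontrivially on $D_c$. Then $\gamma(e)=-e$ for some Chevalley generator $e=e_j$ of $D_c$. Put $X(t)=\sum_n t^ne^{(n)}$. We have $X(s)X(t)=X(s+t)$, and $X(t)yX(-t)$ is a polynomial in $t$ for every $y\in A$. For $a\in J$,
$$\psi\big(X(t)aX(t)\big)=X(t)\psi(a)X(-t).$$
As $\psi$ is injective, $X(t)aX(t)$ is a polynomial. Hence so is
$$X(2t)a=X(t)\big(X(t)aX(t)\big)X(-t).$$
Thus $e^{(n)}a=0$ for large $n$.

The ideal $J$ is finitely generated on the right, because $A$ is noetherian in characteristic zero and simple in characteristic $p$. So $e^{(n)}J=0$, and therefore $e^{(n)}\in\mathfrak p$, for all large $n$. We deduce that $D_c$ has finite-dimensional image.

* In characteristic zero, the radical of $\operatorname{gr}(\mathfrak p\cap D_c)$ is ad-stable and contains $e$. So it contains the whole simple factor of $\mathfrak g^*$.
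* In characteristic $p$, let $\mathfrak p=\mathfrak p_\theta$. If $\theta_r$ has nonzero $c$-component, the root subgroup of $e$ acts nontrivially on $L^*(\theta_r)$. By (6), some $e^{(mp^r)}$ with $m\ge1$ then acts nontrivially on $L^*(\theta)$. So only finitely many digits have nonzero $c$-component. ∎

**Inclusions.** Let $\mathfrak p\subset\mathfrak p'$. Then $\Gamma_{\mathfrak p}\subset\Gamma_{\mathfrak p'}$, and the central elements above are compatible. So $\mathfrak P\subset\mathfrak P'$ forces $\chi_{\mathfrak P'}$ to extend $\chi_{\mathfrak P}$.

Conversely, Lemma 5 gives $\sigma\mathfrak P\subset\mathfrak P'$ for some $\sigma$. If $\chi_{\mathfrak P'}$ extends $\chi_{\mathfrak P}$, then $\sigma$ is trivial on $\Gamma_{\mathfrak p}$, so $\sigma\mathfrak P=\mathfrak P$. This proves Theorem C. ∎

### Duflo's theorem at roots of unity

We use these classical facts over algebraically closed fields of characteristic zero [Di, Du]. The ring $D$ is Jacobson, and its simple modules have central characters. The primes with a given central character are finite in number, exactly one of them is maximal, and each is the annihilator of a simple highest weight module.

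A simple highest weight $D$-module $L^*(\theta)$ extends to an $H$-module $L^*(\theta)_\sigma$ in which $\Gamma$ acts on the highest weight vector by any given $\sigma\in\widehat\Gamma$.

**Proposition 7.** *Theorem A holds when $R=k$ is algebraically closed and $q$ is a root of unity.*

*Proof.* By Theorem B, a prime of $U$ is given by $\lambda\in P_1$ and a prime $\mathfrak P$ of $H$. Put $\mathfrak p=\mathfrak P\cap D$. Then $\mathfrak p=\operatorname{Ann}_DL^*(\theta)$ for a simple highest weight module over some extension field $k'$. In characteristic $p$, use (6), with $k'=k$. In characteristic zero, apply Lemma 1 to the centre of $D$, and then Duflo's theorem.

If $\mathfrak P$ is primitive, we can take $k'=k$ in characteristic zero too. Indeed, a simple $H$-module is a finite sum of simple $D$-modules, and the centre of $D$ is central in $H$. So $\mathfrak p$ has a central character.

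Since the primes over $\mathfrak p$ form one $\widehat\Gamma$-orbit, $\mathfrak P=\operatorname{Ann}_HL^*(\theta)_\sigma$ for some $\sigma$. Our prime is then the annihilator of $L(\lambda)\otimes L^*(\theta)_\sigma$. This module is simple over $U_{k'}$ by Theorem B. It is $Q$-graded with one-dimensional top component, so it is a highest weight module. ∎

### Proof of Corollary D

If $\Gamma$ acts trivially, then $H=D\otimes k\Gamma$, and the assertion follows from Theorem B. Suppose instead that the kernel $\Gamma_0$ of the action is a proper subgroup.

In characteristic zero, a point of $\operatorname{Spec}D$ with finite closure is primitive. So its closure contains exactly one closed point. Let $\mathfrak p_0$ be the annihilator of the Verma module of highest weight 0. Then $\Gamma_{\mathfrak p_0}=\Gamma_0$. By Theorem C, the point $(\mathfrak p_0,1)$ has finite closure, and this closure contains $|\Gamma/\Gamma_0|>1$ closed points over the augmentation ideal.

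In characteristic $p$, $\operatorname{Spec}D$ is Hausdorff. Each map $\theta\mapsto\operatorname{Ann}_HL^*(\theta)_\sigma$ is continuous, because $v^*(xv)$ is locally constant in $\theta$ for every $x\in H$. Take $\sigma\ne1$ trivial on $\Gamma_0$. The maps for $\sigma$ and for $1$ agree on the dense set of $\theta$ with no coordinate in $\mathbb N$, and they differ at $\theta=0$. So $\operatorname{Spec}H$ is not Hausdorff.

Finally, $\kappa_i$ acts on $e_j$ by $(q_j^{\ell_j})^{\langle\alpha_i,\alpha_j^\vee\rangle}$. This is nontrivial exactly when $q_j$ has even order and $\langle\alpha_i,\alpha_j^\vee\rangle$ is odd. Outside types $A_1$ and $B_n$, some short $\alpha_j$ has such an odd pairing. In type $B_n$, exactly the long $\alpha_j$ do. This gives the list. ∎

## 6. Parameters that are not roots of unity

Let $k$ be algebraically closed, of any characteristic, and let $q$ not be a root of unity. Then $U=U_k$ is the Drinfeld–Jimbo algebra. Enlarge it to $\check U$, with torus elements $K_\nu$ for $\nu\in P$.

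Weights are now characters of $\check U^0$, and $\beta\in Q$ denotes the character $K_\nu\mapsto q^{(\nu,\beta)}$. We write weights additively, and $M(\lambda)$ is the Verma module. Put $t^\nu=K_{-2\nu}$.

We use the following facts. They hold in every characteristic; see the chapter on quantized enveloping algebras in [VY], and [L3]. Our conventions are those of [J1].

**(F1)** Finite-dimensional type 1 modules are semisimple, and the $W(\mu)$ are simple. Each $F_i^nW(\mu)$ is spanned by a subset of the canonical basis [L3, 14.3–14.4]. The algebras $U^\pm$ are iterated Ore extensions of $k$, and in particular noetherian domains.

**(F2)** The sum $\mathcal F=\bigoplus_{\mu\in P_+}\mathcal F(\mu)$, where $\mathcal F(\mu)=\operatorname{ad}(\check U)t^\mu$, is a subalgebra. There are module isomorphisms $\iota_\mu:W(\mu)\otimes W(\mu)^*\to\mathcal F(\mu)$ with
$$\pi\iota_\mu(w\otimes f)=q^{-2(\rho,\nu)}f(w)\,t^\nu\qquad(w\in W(\mu)_\nu).$$
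Here the Rosso form identifies $\mathcal F(\mu)$ with the matrix coefficients of $W(\mu)$, and $\pi$ with restriction to the torus; compare [J1, 6.20–6.23].

**(F3)** The elements $z_\mu=\iota_\mu(\mathrm{id})$ span a central subalgebra $Z$, and $\check U^0$ is finite over $\pi(Z)$.

**(F4)** Let $V$ be finite-dimensional of type 1. The map $\varphi\mapsto\big(u\mapsto v^*(\varphi(u)v)\big)$ identifies $\operatorname{Hom}_U(V,\operatorname{End}W(\mu))$ with the functionals on $V_0$ that vanish on every $V_0\cap F_i^{\mu_i+1}V$. This is the Parthasarathy–Ranga Rao–Varadarajan (PRV) lemma.

### The PRV determinant

Using this determinant to control Verma module annihilators is the method of Joseph and Letzter [JL].

Let $V$ be a finite-dimensional simple module with weights in $Q$. Let $b$ run through the canonical basis of $V_0$, with dual basis $b^*$. Define $\mu_b\in P_+$ by
$$(\mu_b)_i=\max\{n:b\in F_i^nV\}.$$
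For $\varphi\in\operatorname{Hom}_{\check U}(V,\mathcal F)$, put $\hat\varphi=\pi\varphi|_{V_0}$. This is a combination of the $t^\nu$ with coefficients in $V_0^*$.

By (F1), (F2) and (F4), the coefficient of $t^\mu$ identifies $\operatorname{Hom}(V,\mathcal F(\mu))$ with the span of those $b^*$ for which $\mu-\mu_b\in P_+$. Let $\varphi_b:V\to\mathcal F(\mu_b)$ correspond to $b^*$.

**Lemma 8.** *The $\varphi_b$ generate $\operatorname{Hom}_{\check U}(V,\mathcal F)$ over $Z$.*

*Proof.* Decompose $\varphi=\sum\varphi_\mu$ according to (F2). If $\mu$ is maximal with $\varphi_\mu\neq0$, then the coefficient of $t^\mu$ in $\hat\varphi$ is nonzero and determines $\varphi_\mu$.

For $\varphi=z_{\mu-\mu_b}\varphi_b$, the expression $\hat\varphi$ is a nonzero multiple of $b^*t^\mu$ plus terms $t^\nu$ with $\nu<\mu$. So these elements span $\operatorname{Hom}(V,\mathcal F(\mu))$ modulo the summands with $\mu'<\mu$. Induct on $\mu$. ∎

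Consider the square matrix
$$\mathbf A=\big(t^{-\mu_b}\hat\varphi_b(b')\big)_{b,b'}.$$
Its entries are polynomials in the variables $x_i=t^{-\alpha_i}=K_i^2$, and its constant term is the identity matrix. For a positive root $\alpha$ and $n\ge1$, put
$$p_{\alpha,n}=K_\alpha^2-q^{n(\alpha,\alpha)-2(\rho,\alpha)}.$$
Let $Y_{\alpha,n}$ be the set of weights at which $p_{\alpha,n}$ vanishes.

**Lemma 9.** *Let $\lambda\in Y_{\alpha,n}$. Then:*

1. *$M(\lambda)$ has a nonzero singular vector of weight $\lambda-n\alpha$;*
2. *$\mathbf A(\lambda)$ has corank at least $\dim V_{n\alpha}$.*

*Proof.* We induct on the height of $\alpha$, as in the classical proof of Verma's theorem.

Let $\alpha=\alpha_i$. Then $F_i^nv$ is singular. In $L(\lambda)$, the span of $v,\dots,F_i^{n-1}v$ is stable under $F_i$ and $K_i^{\pm1}$, and it is killed by $\varphi_b(V_{n\alpha_i})$. So it is killed by $\varphi_b(F_i^nV_{n\alpha_i})$ for every $b$. Since $F_i^n$ is injective on $V_{n\alpha_i}$, claim 2 follows.

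Otherwise choose $i$ with $(\alpha,\alpha_i)>0$, and put $\beta=s_i\alpha$. Both claims are Zariski closed conditions on $\lambda$. The function $\lambda(K_i)^2$ is nonconstant on each component of $Y_{\alpha,n}$. So, by density, we may assume that $\lambda(K_i)^2=q_i^{-2N-2}$ with $N$ larger than any fixed bound. Then $\lambda'=\lambda+N\alpha_i$ lies in $Y_{\beta,n}\cap Y_{\alpha_i,N}$, and $F_i^Nv$ generates a copy of $M(\lambda)$ in $M(\lambda')$.

*Claim 1.* By induction there is a singular vector $w\neq0$ in $M(\lambda')$ of weight $\lambda'-n\beta$. Put $N'=N+n\langle\alpha,\alpha_i^\vee\rangle$. Then $F_i^{N'}w$ is nonzero and singular of weight $\lambda-n\alpha$, and $K_i$ acts on it by $\pm q_i^{-N'-1}$. A nonzero singular vector with this eigenvalue is killed by no power of $F_i$. But $F_i$ is locally nilpotent on $M(\lambda')/M(\lambda)$, by the Serre relations. So $F_i^{N'}w\in M(\lambda)$.

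*Claim 2.* Let $\varphi$ be a $k$-linear combination of the $\varphi_b$ with $\lambda'\hat\varphi=0$. It suffices to show that $\lambda\hat\varphi=0$. By (3), $\varphi(V)L(\lambda')$ is a submodule on which $v^*$ vanishes. So $\varphi(V)$ kills $L(\lambda')$.

For $u\in V_0$, the element $\varphi(u)$ acts on $F_i^jv\in M(\lambda')$ by a scalar $c(j)$. Only the terms $F_i^mhE_i^m$ of its triangular decomposition contribute. Hence $c(j)$ is a Laurent polynomial in $q^j$, with exponents bounded in terms of the $\varphi_b$ alone. It vanishes for $0\le j<N$, because these vectors are nonzero in $L(\lambda')$. For large $N$ it therefore vanishes identically. In particular $\lambda\hat\varphi(u)=c(N)=0$. ∎

**Lemma 10.** *If $M(\lambda)$ is simple, then $\mathbf A(\lambda)$ is invertible.*

*Proof.* Put $m_\alpha=\sum_{n\ge1}\dim V_{n\alpha}$ and $\delta=\sum_b\mu_b$. Then
$$\delta_i=\sum_{n\ge1}\dim F_i^nV_{n\alpha_i}=m_{\alpha_i}.$$
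Since $m_\alpha$ is invariant under the Weyl group, $2\delta=\sum_{\alpha>0}m_\alpha\alpha$ and $w_0\delta=-\delta$. By (F2), row $b$ of $\mathbf A$ has degree at most $\operatorname{ht}(\mu_b-w_0\mu_b)$ in the $x_i$. Hence
$$\deg\det\mathbf A\le\sum_{\alpha>0}m_\alpha\operatorname{ht}\alpha.$$

The $p_{\alpha,n}$ are irreducible polynomials in the $x_i$, in every characteristic, because roots are primitive vectors of $Q$. They are pairwise non-associate. By Lemma 9(2) and the Smith normal form over the localization at $p_{\alpha,n}$, the nonzero polynomial $\det\mathbf A$ is divisible by
$$\prod_{\alpha,n}p_{\alpha,n}^{\dim V_{n\alpha}}.$$
The degree bound shows that the quotient is a nonzero constant. Now apply Lemma 9(1). ∎

### Ideals with a central character

Fix a character $\chi$ of $Z$. By (F3), the set of weights with central character $\chi$ is finite and nonempty. Choose a maximal one, $\lambda$, and put $M=M(\lambda)$. By the usual arguments, objects of category $\mathcal O$ have finite length, and $M$ and all the $V\otimes M$ are projective in $\mathcal O$. The Verma flag of $V^*\otimes M$ and the maximality of $\lambda$ give
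$$\dim\operatorname{Hom}_{\check U}(V,\operatorname{End}_kM)=\dim\operatorname{Hom}_{\check U}(M,V^*\otimes M)=\dim V_0.$$

A simple submodule of $M$ is a Verma module, since $U^-$ is a domain. Restricting to it and using Lemma 10, we see that the images of the $\varphi_b$ are linearly independent in $\operatorname{Hom}_{\check U}(V,\operatorname{End}_kM)$. So they form a basis. Combining this with Lemma 8 and semisimplicity gives:

> $(**)$ $\operatorname{Ann}_{\mathcal F}M=(\ker\chi)\mathcal F$. Moreover, every finite-dimensional submodule of $\operatorname{End}_kM$ that is a sum of weight spaces with weights in $Q$ lies in the image of $\mathcal F$.

The next argument follows Bernstein and Gelfand [BG].

**Lemma 11.** *If $J$ is an ad-stable ideal of $\mathcal F$ containing $\ker\chi$, then $J=\operatorname{Ann}_{\mathcal F}(M/JM)$.*

*Proof.* By (3), $JM$ is a submodule. By finite length, $JM=VM$ for some finite-dimensional ad-submodule $V\subset J$. Let $(u_a)$ be a basis of $V$.

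Let $V'\subset\operatorname{Ann}_{\mathcal F}(M/JM)$ be a finite-dimensional ad-submodule. By projectivity, the action map $V'\otimes M\to JM$ lifts to $V\otimes M$. Write the lift as $x\otimes m\mapsto\sum u_a\otimes g_a(x)m$.

The operators $g_a(x)$ lie in the image of a module map $V^*\otimes V'\to\operatorname{End}_kM$. By $(**)$ they are represented by elements of $\mathcal F$. Then $x-\sum u_ag_a(x)\in\operatorname{Ann}_{\mathcal F}M\subset J$, so $x\in J$. ∎

**Proposition 12.** *A prime $\mathfrak P$ of $\check U$ containing $\ker\chi$ is the annihilator of a simple highest weight module.*

*Proof.* The Hopf map $\check U\to k[P/2P]$ grades $\check U$ as in Lemma 4. The identity component $\check U'$ is generated by the $E_i$, $F_iK_i$ and $t^\nu$. It contains $\mathcal F$, and $\check U$ is a crossed product of $\check U'$ by $P/2P$.

The elements $t^\rho E_i$ and $t^\rho F_iK_i$ are nonzero multiples of $\operatorname{ad}(E_i)t^\rho$ and $\operatorname{ad}(F_i)t^\rho$. It follows that each $x\in\check U'$ has $t^{m\rho}x\in\mathcal F$ for large $m$.

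Put $N=M/(\mathfrak P\cap\mathcal F)M$. Lemma 11 now gives $\operatorname{Ann}_{\check U'}N=\mathfrak P\cap\check U'$. Therefore
$$\operatorname{Ann}_{\check U}\big(N\otimes k[P/2P]\big)=\check U(\mathfrak P\cap\check U')\subset\mathfrak P.$$
This module has a finite composition series whose factors are simple highest weight modules. Since $\mathfrak P$ is prime, one factor $L$ satisfies
$$\mathfrak P\cap\check U'\subset\operatorname{Ann}L\subset\mathfrak P.$$
In a crossed product by a finite group, two comparable primes with the same intersection with the coefficient ring are equal [LP]. So $\mathfrak P=\operatorname{Ann}L$. ∎

## 7. Proof of Theorem A

By Lemma 1 with $C=R$, we may assume that $R=k$ is an algebraically closed field. By Proposition 7, we may assume that $q$ is not a root of unity.

(1) Let $\mathfrak P$ be a prime of $U$. It is $Q$-graded, since conjugation by the $K_i$ separates degrees. So $\mathfrak P\check U$ is an ideal meeting $U$ in $\mathfrak P$. An ideal $\check{\mathfrak P}$ of $\check U$ maximal with this property is prime.

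Apply Lemma 1 with $C=Z$, and then Proposition 12 over the resulting field $k'$. This shows that $\check{\mathfrak P}$ is the annihilator of a simple highest weight $\check U_{k'}$-module. Its restriction to $U_{k'}$ is still a simple highest weight module, and its annihilator in $U$ is $\mathfrak P$.

(2) Let $\mathfrak P=\operatorname{Ann}N$ with $N$ simple, and let $\check N$ be a simple quotient of $\check U\otimes_UN$. Over $U$, it is a sum of twists of $N$ by the $K_\nu$. Hence $\operatorname{Ann}_U\check N=\mathfrak P$.

Filter $\check U$ by giving the $K_{\pm\omega_i}$ degree 1 and the $E_i,F_i$ a sufficiently large degree. The filtration has finite-dimensional pieces. The associated graded algebra is a quotient of an iterated Ore extension of $U^-\otimes U^+$, so it is noetherian by (F1).

For an algebra with such a filtration, endomorphisms of simple modules are algebraic over $k$; this is the form of Quillen's lemma in [ASZ]. So $Z$ acts on $\check N$ by scalars. Proposition 12 therefore applies over $k$ itself, and restriction to $U$ finishes the proof. ∎

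## References

* [A] H. H. Andersen, *BGG categories in prime characteristics*, arXiv:2106.00057.
* [ASZ] M. Artin, L. W. Small, J. J. Zhang, *Generic flatness for strongly noetherian algebras*, J. Algebra 221 (1999).
* [BG] J. Bernstein, S. Gelfand, *Tensor products of finite and infinite dimensional representations of semisimple Lie algebras*, Compositio Math. 41 (1980).
* [CK] W. Chin, L. Krop, *Spectra of quantized hyperalgebras*, arXiv:math/0403143.
* [Di] J. Dixmier, *Enveloping Algebras*, AMS, 1996.
* [Du] M. Duflo, *Sur la classification des idéaux primitifs dans l'algèbre enveloppante d'une algèbre de Lie semi-simple*, Ann. of Math. 105 (1977).
* [H] W. Haboush, *Central differential operators on split semi-simple groups over fields of positive characteristic*, in Lecture Notes in Math. 795, Springer, 1980.
* [J1] J. C. Jantzen, *Lectures on Quantum Groups*, AMS, 1996.
* [J2] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.
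* [Jo] A. Joseph, *Quantum Groups and Their Primitive Ideals*, Springer, 1995.
* [JL] A. Joseph, G. Letzter, *Verma module annihilators for quantized enveloping algebras*, Ann. Sci. École Norm. Sup. 28 (1995).
* [Le] S. Lentner, *A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity*, arXiv:1406.0865.
* [LP] M. Lorenz, D. S. Passman, *Prime ideals in crossed products of finite groups*, Israel J. Math. 33 (1979).
* [L1] G. Lusztig, *Modular representations and quantum groups*, Contemp. Math. 82 (1989).
* [L2] G. Lusztig, *Quantum groups at roots of 1*, Geom. Dedicata 35 (1990).
* [L3] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
* [N] C. Negron, *Revisiting the Steinberg representation at arbitrary roots of 1*, arXiv:2306.14453.
* [VY] C. Voigt, R. Yuncken, *Complex semisimple quantum groups and representation theory*, arXiv:1705.05661.
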